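\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times,setspace,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\DeclareMathOperator{\E}{\mathbf E}
\renewcommand{\d}{\mathop{}\!\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title{Positional Goods with Finitely Many Tiers:\\
Feasibility and Tight Revenue Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
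\citet{Xiao} characterizes the status profiles that a seller of positional goods can induce with unlimited tiers, and shows that one tier earns at least half the maximum revenue. I characterize feasibility for every finite number of tiers. A profile is feasible with $n$ tiers if and only if it comes from randomly rounding a score with values in $[0,n-1]$, and a monotone iteration computes the number of tiers required. The tight revenue guarantee is $1/(3-2\ln2)\approx0.620$ for one tier, about $0.830$ for two, and $1-(\kappa+o(1))/n^2$ for $n$ tiers, with an explicit $\kappa\approx1.296$. When a basic tier must be free, I obtain the tight guarantee for every $n$ as the largest eigenvalue of an averaging operator. No result requires a regular type distribution.
\end{abstract}

\begin{quote}
``\emph{When every one is somebodee, then no one's anybody!}''

\hfill --- W. S. Gilbert (1889), \emph{The Gondoliers}
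\end{quote}

\section{Introduction}

Status is usually sold in a handful of grades. An airline has a few boarding groups, a bank issues a few kinds of cards, and a firm has a few job titles. Each grade is worth more when fewer people hold it or outrank it. A limit on the number of grades therefore restricts how much status the seller can promise to each buyer.

\citet{Xiao} solves this allocation problem when the number of tiers is unlimited. The main theorem of that paper says that an increasing status profile is feasible exactly when it is majorized by the profile of full separation. The paper also defines feasibility with $n$ tiers, but describes it only for deterministic allocations. On the cost of the restriction, it proves that a single tier earns at least half of the unrestricted optimum. In this paper, I determine what is feasible with $n$ tiers and how much revenue the restriction can cost.

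I first characterize feasibility. With finitely many tiers some buyers must be tied, and ties leave slack in the majorization inequalities. Theorem~\ref{thm:feas} identifies exactly how much slack is needed. It also shows that one simple kind of allocation is enough: give each buyer a score, add a common uniform shock, and round down. Thus any increasing profile that can be induced with $n$ tiers can be induced while each buyer faces at most two adjacent tiers and never falls below a lower type. The score is the limit of an explicit iteration, which also gives the least number of tiers that the profile requires.

I then turn to revenue. Suppose first that nobody can be excluded and the basic tier is free. For every $n$, the tight guarantee of $n$ paid tiers is the largest eigenvalue $\Lambda_n$ of a moving average on $[0,n]$ (Theorem~\ref{thm:free}). The case $\Lambda_1=1/2$ is Xiao's bound for this setting. In the baseline model, which allows exclusion and intrinsic value, the bound of one half is not tight. I find the tight guarantees for one and two tiers, and the exact leading term of the worst-case loss as the number of tiers grows (Theorem~\ref{thm:base}). For $n\ge3$ I do not have a closed form in the baseline model, but its guarantee is always at least $\Lambda_n$. Table~\ref{tab} collects these values. As an extension, I characterize feasibility when the value of a rank is nonlinear.

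\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Paid tiers & $1$ & $2$ & $3$ & $n\to\infty$\\
\midrule
Free basic tier & $1/2$ & $0.777$ & $0.878$ & $1-(\pi^2/6+o(1))/n^2$\\
Baseline model & $0.620$ & $0.830$ & $\ge0.878$ & $1-(\kappa+o(1))/n^2$\\
\bottomrule
\end{tabular}
\caption{Worst-case fraction of the maximum revenue (rounded).}
\label{tab}
\end{table}

\paragraph{Literature Review.}
The model, the majorization theorem, and the unrestricted optimal mechanism are due to \citet{Xiao}, who builds on \citet[henceforth KMS]{KMS}. The setting without exclusion corresponds to the status contests of \citet{MSS} and the priority services of \citet{GW}. Under distributional assumptions, \citet{MSS} show that two status categories achieve half of the optimum, and \citet{McAfee} proves a similar bound for coarse matching. \citet{ISS} obtain a factor of four for a single badge with concave status and regular types.

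Losses of order $1/n^2$ from using $n$ classes are familiar from \citet{Wilson} for priority service and from \citet{BYZ} for nonlinear pricing. The contribution here is the exact worst-case constant over all distributions. \citet{JinLi} ask a related worst-case question about short price lists in a different model, where the loss has order $1/n$.

Several tools are borrowed. Rounding with a common shift is systematic sampling \citep{Madow}, and the principle that evenly spaced selections minimize convex costs appears in \citet{Hajek}. Representing majorized vectors through scores and paired comparisons goes back to \citet{Joe}; see also \citet{AK}. Those results involve no limit on tiers. Averaging over a moving family of inscribed polygons is the idea of \citet{Sas}, and Lemma~\ref{lem:asym} adapts standard asymptotics of polygonal approximation \citep{MV}.

\section{Model}

\subsection{Setup}

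I use the model of \citet{Xiao}. There is a unit mass of buyers. Their types $\theta$ have distribution $F$, with a continuous positive density on $[0,\bar\theta]$ and a finite mean, where $\bar\theta\le\infty$. A buyer who pays $p$ and obtains status $s$ has payoff $\theta s-p+v(\theta)$. The intrinsic value $v$ is nonnegative, increasing, and concave. A buyer who opts out gets zero. A participant's \emph{status} is the mass of buyers below his tier, nonparticipants included, plus half the mass in his tier.

An allocation assigns each participant a tier, which may depend on a random variable $\omega$ common to all buyers. Participation itself is deterministic. Incentive compatibility requires that the participants be the types above some $\theta_0$ and that expected status be increasing \citep[Lemma 1]{Xiao}. Throughout, ``increasing'' is meant weakly, and profiles that agree almost everywhere are identified.

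Let $\tau=F(\theta_0)<1$ be the excluded mass. Index participants by their rank $t=(F(\theta)-\tau)/(1-\tau)\in[0,1]$. Under an allocation $\chi(t,\omega)$, the expected status of rank $t$ is $\tau+(1-\tau)s(t)$, where
\begin{equation}\label{eq:status}
s(t)=\E_\omega\int_0^1\Big(\one_{\chi(u,\omega)<\chi(t,\omega)}+\tfrac12\one_{\chi(u,\omega)=\chi(t,\omega)}\Big)\d u .
\end{equation}
So the feasibility problem is the same for every $\tau$, and I call $s$ the \emph{status profile}. It is \emph{feasible} if some allocation induces it. It is \emph{$n$-feasible} if some allocation with at most $n$ tiers induces it; that allocation need not be increasing in $t$. Every feasible profile has mean $1/2$.

Define the \emph{slack} of $s$ by
\[
D_s(t)=\int_t^1\big(u-s(u)\big)\d u .
\]
Theorem 1 of \citet{Xiao} states that an increasing $s$ with mean $1/2$ is feasible if and only if $D_s\ge0$.

\subsection{Feasibility with Finitely Many Tiers}

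A \emph{score} is a bounded increasing function $z\colon[0,1]\to[0,\infty)$. Its \emph{rounding allocation} is
\[
\chi_z(t,\omega)=1+\lfloor z(t)+\omega\rfloor,\qquad \omega\sim\text{Unif}[0,1).
\]
If $z\le n-1$, only the tiers $1,\dots,n$ are used. Ranks $a<b$ are tied with probability $(1-z(b)+z(a))^+$, and otherwise $b$ is placed higher. Hence $\chi_z$ induces the profile
\[
\cS z(t)=\int_0^1H\big(z(t)-z(u)\big)\d u,\qquad
H(d)=\min\Big\{1,\Big(\frac{1+d}2\Big)^+\Big\}.
\]

To find a score for a target profile $s$, start from zero and adjust each score by the buyer's shortfall in status:
\begin{equation}\label{eq:iter}
z_0=0,\qquad z_{k+1}=(z_k+s-\cS z_k)^+,\qquad
N(s)=1+\sup_k\|z_k\|_\infty\in[1,\infty].
\end{equation}
Here $\|\cdot\|_\infty$ is the essential supremum.

\begin{theorem}[Feasibility]\label{thm:feas}
Let $s\colon[0,1]\to[0,1]$ be increasing with mean $1/2$, and let $n\ge1$. The following are equivalent.
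\begin{enumerate}[label=(\roman*)]
\item $s$ is $n$-feasible.
\item For some score $z\le n-1$ and all $t\in[0,1]$,
\begin{equation}\label{eq:major}
D_s(t)\ \ge\ T_z(t):=\frac12\int_0^t\!\int_t^1\big(1-z(b)+z(a)\big)^+\d b\d a .
\end{equation}
\item $s=\cS z$ for some score $z\le n-1$.
\item $N(s)\le n$.
\end{enumerate}
In that case $z_k$ increases to a score satisfying (iii). Moreover, for every feasible increasing $s$, $N(s)$ is the minimum expected number of tiers in use among all allocations that induce $s$.
\end{theorem}

All complete proofs are in Appendix~\ref{app}.

\begin{proofsketch}
In an increasing allocation, the slack at $t$ is half the mass of tied pairs that straddle $t$. Given the expected tier of every buyer, rounding minimizes the probability of a tie for all pairs at once. This gives (ii). Among the scores satisfying \eqref{eq:major}, one of least $L^2$ norm makes every inequality bind, which gives (iii). The map in \eqref{eq:iter} preserves order, so it finds the smallest such score whenever there is one.
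\end{proofsketch}

\begin{remark}
Condition \eqref{eq:major} replaces the zero in Xiao's condition by $T_z$. For $z(t)=(n-1)t$ we have $T_z\le1/(12(n-1)^2)$, so the difference vanishes as $n\to\infty$.
\end{remark}

\begin{remark}\label{rem:mix}
Every realization of a rounding allocation is increasing. So each increasing $n$-feasible profile is a lottery over partitions of the participants into at most $n$ intervals.
\end{remark}

\begin{example}[Two tiers]
If $z\le1$, then $\cS z=\frac12+\frac12(z-\int_0^1z)$. An increasing profile with mean $1/2$ is therefore $2$-feasible if and only if $s(1^-)-s(0^+)\le1/2$. For instance, the strictly increasing profile $s(t)=1/4+t/2$ needs only two tiers.
\end{example}

The theorem also measures how much of the unrestricted feasible set survives. Let $\Lambda_n$ be the largest eigenvalue of the operator
\[
\cK y(\zeta)=\frac12\int_0^n\one_{|u-\zeta|\le1}\,y(u)\d u
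\qquad\text{on }L^2[0,n].
\]

\begin{corollary}[Contraction]\label{cor:shrink}
If $s$ is increasing and feasible, then $\Lambda_ns+(1-\Lambda_n)/2$ is $(n+1)$-feasible. No larger constant has this property.
\end{corollary}

\section{Revenue Maximization}

\subsection{Seller's Problem}

Let $R(t)=(1-t)F^{-1}(t)$ be the revenue curve, and let $V(t)=(1-t)v(F^{-1}(t))$. Both are continuous on $[0,1]$ and vanish at $1$. The distribution is \emph{regular} \citep{Myerson} if $R$ is concave. Write $\bar R_\tau$ for the least concave majorant of $R$ on $[\tau,1]$. With unlimited tiers, the maximum revenue is
\begin{equation}\label{eq:Rstar}
R^*=\max_{\tau\in[0,1]}\Big\{V(\tau)+\tau R(\tau)+\int_\tau^1\bar R_\tau\Big\}.
\end{equation}
This is the ironing solution of \citet[Section 3.1]{Xiao}; I recall its derivation in Appendix~\ref{app:prelim}.

For a given excluded mass, revenue is affine in the status profile. By Remark~\ref{rem:mix}, a seller with $n$ tiers can therefore restrict attention to quantile \emph{cutoffs} $x=(x_1,\dots,x_n)$, where
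\[
0=x_0\le x_1\le\dots\le x_n\le x_{n+1}=1 .
\]
Quantiles below $x_1$ are excluded, and tier $k$ is $[x_k,x_{k+1}]$, with status $(x_k+x_{k+1})/2$. Each upward jump in status earns its size times the value of $R$ at the jump. So the maximum revenue from $n$ tiers is
\begin{equation}\label{eq:Rn}
R_n=\max_x\Big\{V(x_1)+\frac{x_1}2R(x_1)+A(R;x)\Big\},
\qquad
A(g;x):=\sum_{k=1}^ng(x_k)\frac{x_{k+1}-x_{k-1}}2 .
\end{equation}

\subsection{Approximation without Exclusion}

Suppose that everyone is served and the lowest tier is free, as in \citet[Appendix A]{Xiao}. A profile $s$ then earns $\int R\d s$. The maximum revenue is $\int_0^1\bar R_0$, and $n$ paid tiers above the free one earn $\max_xA(R;x)$.

\begin{theorem}[Free basic tier]\label{thm:free}
For every $n\ge1$, $n$ paid tiers earn at least a fraction $\Lambda_n$ of the maximum revenue. This constant is the best possible, even among regular distributions. It satisfies
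\[
\Lambda_1=\frac12,\qquad
\Lambda_2=\frac1{2\arctan(3/4)},\qquad
\frac{\sin(\pi/n)}{\pi/n}\le\Lambda_n\le\frac{\sin(\pi/(n+1))}{\pi/(n+1)} .
\]
\end{theorem}

The guarantee follows by applying Corollary~\ref{cor:shrink} to the optimal profile, since a constant profile earns nothing. The same argument covers objectives other than revenue. Payments and payoffs are affine in $s$. Hence a rounding allocation with $n$ paid tiers reproduces a fraction $\Lambda_n$ of any mechanism's effect, relative to total pooling, on the payment and payoff of every type.

\subsection{Approximation with Exclusion}

Return to the baseline model, and let $c_n=\inf R_n/R^*$, where the infimum is over all $F$ and $v$. Two constants are needed to state the result. First, let
\[
\varphi(\sigma)=e^{-\sigma/2}\Big(\frac12\cos\frac{\sqrt3\,\sigma}2+\frac7{2\sqrt3}\sin\frac{\sqrt3\,\sigma}2\Big),
\]
and let $\ell\approx0.4772$ be the smallest positive solution of $\varphi(\ell)=1$. Second, let
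\[
\nu=\frac{\ln(1+\sqrt2)}{\sqrt2}\approx0.6232,\qquad
\kappa=\frac23\Big(\sqrt{\nu(1-\nu)}+\arcsin\sqrt\nu\Big)^2\approx1.296 .
\]

\begin{theorem}[Tight approximation]\label{thm:base}
For every $n$, $c_n\ge\Lambda_n\ge1-\pi^2/(6n^2)$. Moreover,
\begin{gather*}
c_1=\frac1{3-2\ln2}\approx0.6197,\qquad
c_2=\frac1{2\ell+2\varphi'(\ell)-1}\approx0.8296,\\
\lim_{n\to\infty}n^2(1-c_n)=\kappa .
\end{gather*}
These three values are unchanged if $F$ is required to be regular and $v$ constant.
\end{theorem}

\begin{proofsketch}
Take one tier, a concave $R$, and a constant $v$, and suppose that serving everyone is optimal. Then $R^*=v+\int_0^1R$, and the cutoff $x_1$ earns $v(1-x_1)+\frac{1+x_1}2R(x_1)$. Draw $x_1$ with density $2c/(1+x_1)$, and put the remaining probability at zero. The second term has mean $c\int_0^1R$. The first has mean $cv$ exactly when $c=1/(3-2\ln2)$. When $v=1$ and $R(t)=2t/(1+t)$, every cutoff earns the same amount, so this lottery cannot be beaten. The full proof must also control the loss from a cutoff that falls inside an ironing interval.
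\end{proofsketch}

In these worst cases the intrinsic value makes the seller want broad coverage, while status makes her want a narrow top tier. Without intrinsic value, the guarantees improve. Let $c_n^0$ be the infimum of $R_n/R^*$ when $v=0$.

\begin{proposition}[Pure positional goods]\label{prop:pure}
We have $c_1^0=2/3$ and $\lim_{n\to\infty}n^2(1-c_n^0)=\pi^2/24$.
\end{proposition}

\section{Extension: Nonlinear Values of Rank}

Suppose that position $t$ among the participants is worth $q(t)$, where $q$ is continuous and increasing, and that ties are broken at random. A tier occupying positions $[a,b]$ then gives its members status $\bar q(a,b)=\frac1{b-a}\int_a^bq$. This covers priority service with nonlinear waiting costs. For $a<t<b$, let
\[
K_t(a,b)=\frac{(t-a)\big(\bar q(a,b)-q(a)\big)+(b-t)\big(q(b)-\bar q(a,b)\big)}{(b-a)^2}\ \ge0 .
\]

\begin{proposition}\label{prop:q}
An increasing $s$ with $\int_0^1s=\int_0^1q$ is $n$-feasible if and only if some score $z\le n-1$ satisfies
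\[
\int_t^1(q-s)\ \ge\ \int_0^t\!\int_t^1\big(1-z(b)+z(a)\big)^+K_t(a,b)\d b\d a
\qquad\text{for all }t\in[0,1].
\]
\end{proposition}

When $q(t)=t$, we have $K_t=1/2$ and recover \eqref{eq:major}. When $q(t)=t^{j-1}$, status is the probability of winning a symmetric auction with $j$ bidders in which the highest bid wins. The proposition is then a version of the theorem of \citet{Border} for auctions with $n$ bid levels.

\section{Conclusion}

A limit on the number of tiers tightens the majorization constraint by a term that counts unavoidable ties. Randomly rounded scores induce every profile that satisfies the tighter constraint. The revenue cost of the limit falls quickly: for any type distribution, three tiers earn more than $87\%$ of the optimum.

Two questions remain open. The first is the exact value of $c_n$ for each $n\ge3$. The second is feasibility when a buyer puts a weight other than one half on those in his own tier, so that total status is no longer conserved.

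\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:feas}}

Suppose that an allocation $\chi$ is increasing in $t$ for every $\omega$ and induces $s$. Integrate \eqref{eq:status} over $[t,1]$. Pairs within $[t,1]$ contribute $(1-t)^2/2$. A pair $a<t<b$ contributes $1/2$ if it is tied and $1$ otherwise. Since $\int_t^1u\d u=(1-t)^2/2+t(1-t)$,
\begin{equation}\label{eq:pairs}
D_s(t)=\frac12\int_0^t\!\int_t^1\Pr\big[\chi(a,\omega)=\chi(b,\omega)\big]\d b\d a .
\end{equation}
In particular, $D_{\cS z}=T_z$ for every score $z$.

For an arbitrary allocation, let $L(\omega)\le\infty$ be the number of tiers in use, meaning the least number of tiers that contain almost all participants. I allow $n\ge1$ to be any real number and show that (ii), (iii), and (iv) are equivalent to
\begin{center}
(i$'$)\quad some allocation with $\E L\le n$ induces $s$.
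\end{center}
This proves the last sentence of the theorem. It also proves the rest, because (iii)$\Rightarrow$(i)$\Rightarrow$(i$'$) for integer $n$.

\medskip\noindent\emph{(i$'$)$\Rightarrow$(ii).}
Fix $\omega$. Partition $[0,1]$ into consecutive intervals whose lengths are the masses of the tiers, in order. Let $j_\omega(t)\in\{0,\dots,L(\omega)-1\}$ be the index of the interval containing $t$. The profile induced by this partition is the increasing rearrangement of the realized status, so its integral over $[t,1]$ is weakly larger. For $a<b$, the difference $j_\omega(b)-j_\omega(a)$ is a nonnegative integer, so
\[
\one_{j_\omega(a)=j_\omega(b)}=\big(1-j_\omega(b)+j_\omega(a)\big)^+ .
\]
By \eqref{eq:pairs} and Jensen's inequality, $D_s\ge\E T_{j_\omega}\ge T_z$, where $z=\E j_\omega\le n-1$.

\medskip\noindent\emph{(ii)$\Rightarrow$(iii).}
Among the scores $z\le n-1$ with $T_z\le D_s$, choose one that minimizes $\int_0^1z^2$. It exists by Helly's selection theorem and dominated convergence. The function $\Delta=D_s-T_z$ is continuous and nonnegative, and it vanishes at $0$ and $1$.

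Suppose that $\Delta(t_0)>0$. Take an open interval $I\ni t_0$ with $|I|\le\inf_I\Delta$. Let $\tilde z$ be obtained from $z$ by replacing it on $I$ with its mean over $I$. Then $\tilde z$ is a score bounded by $n-1$. If $t\notin I$, then $I$ lies on one side of $t$, and Jensen's inequality in the corresponding variable gives $T_{\tilde z}(t)\le T_z(t)$. If $t\in I$, the integrand in \eqref{eq:major}, which takes values in $[0,1]$, changes on a set of area at most $|I|$. Then $T_{\tilde z}(t)\le T_z(t)+|I|/2\le D_s(t)$. So $\tilde z$ satisfies the constraints, and minimality forces $z$ to be constant on $I$.

It follows that $z$, and hence $\cS z$, is constant on each component of $\{\Delta>0\}$. On such a component, $\Delta'=s-\cS z$ is increasing. Thus $\Delta$ is convex there and vanishes at both ends, which contradicts $\Delta>0$. Hence $\Delta\equiv0$ and $s=\cS z$.

\medskip\noindent\emph{(iii)$\Rightarrow$(i$'$).}
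The rounding allocation has $L(\omega)\le1+\lfloor n-1+\omega\rfloor$, and this bound has mean $n$.

\medskip\noindent\emph{(iii)$\Leftrightarrow$(iv).}
Because $H$ is increasing and $\frac12$-Lipschitz, $\alpha-H(\alpha-\beta)$ is increasing in both $\alpha$ and $\beta$. So the map $z\mapsto(z+s-\cS z)^+$ preserves the pointwise order and sends scores to scores. Since $z_1\ge z_0$, the sequence $z_k$ increases. A score $z$ as in (iii) is a fixed point of the map, so $z_k\le z\le n-1$ for all $k$. Conversely, under (iv) the limit $z=\lim z_k\le n-1$ is a fixed point, which implies $s\le\cS z$. Both sides have mean $1/2$, so they are equal. \qed

\subsection{Proofs of Corollary~\ref{cor:shrink} and Theorem~\ref{thm:free}}

The operator $\cK$ is compact and self-adjoint, its kernel is nonnegative, and $\cK^{n+1}$ has a strictly positive kernel. By the Perron--Frobenius (Jentzsch) theorem, $\Lambda=\Lambda_n$ is simple, exceeds the modulus of every other eigenvalue, and has a continuous positive eigenfunction $y$. The functions $\Lambda^{-k}\cK^k1$ converge uniformly to a positive multiple of $y$. Convolutions and products of log-concave functions are log-concave \citep{Prekopa}, so $y$ is log-concave. By simplicity, $y$ is symmetric about $n/2$.

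Normalize $\int y=1$, extend $y$ by zero to $\mathbb R$, and let $Y(\zeta)=\int_{-\infty}^\zeta y$. Then
\begin{equation}\label{eq:eigen}
2\Lambda y(\zeta)=Y(\zeta+1)-Y(\zeta-1)\qquad\text{for }\zeta\in[0,n].
\end{equation}
In particular, $y$ is Lipschitz on $[0,n]$. Consider the random cutoffs $x_k=Y(\omega+k-1)$ with $\omega$ uniform on $[0,1]$. For every continuous $g$,
\begin{equation}\label{eq:sweep}
\E A(g;x)=\int_0^ng(Y(\zeta))\frac{Y(\zeta+1)-Y(\zeta-1)}2\d\zeta=\Lambda\int_0^1g .
\end{equation}

\paragraph{The guarantee.}
Take the score $z=Y^{-1}\colon[0,1]\to[0,n]$. The function $\cS z(Y(\zeta))=\int H(\zeta-u)y(u)\d u$ has derivative $\cK y=\Lambda y$. Since $\cS z$ has mean $1/2$, we get $\cS z(t)=\Lambda t+(1-\Lambda)/2$, and so $T_z(t)=(1-\Lambda)t(1-t)/2$. If $s$ is feasible, the slack of $\Lambda s+(1-\Lambda)/2$ is $\Lambda D_s+T_z\ge T_z$. By Theorem~\ref{thm:feas}, this profile is $(n+1)$-feasible, and it earns $\Lambda$ times the revenue of $s$. A larger constant in Corollary~\ref{cor:shrink} would give a larger revenue guarantee, so it is enough to prove tightness for revenue.

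\paragraph{Tightness.}
The next lemma turns concave curves into admissible distributions.

\begin{lemma}\label{lem:realize}
Let $g\ge0$ be continuous and concave on $[0,1]$. There are regular distributions, each with a continuous positive density on a bounded interval $[0,\bar\theta]$, whose revenue curves satisfy $R^{(j)}\le g+1/j$ and $\int_0^1R^{(j)}\to\int_0^1g$.
\end{lemma}

\begin{proof}
Let $B_j$ be the $j$th Bernstein polynomial of the concave function $g\one_{(0,1)}$. It is concave, vanishes at $0$ and $1$, and is at most $g$ by Jensen's inequality. Its integral is $\frac1{j+1}\sum_{0<i<j}g(i/j)$, which tends to $\int_0^1g$. By concavity, the polynomial $B_j(t)/(1-t)$ is increasing. Take $F^{-1}(t)=B_j(t)/(1-t)+t/j$.
\end{proof}

Define $g$ on $[0,1]$ by $g(Y(\zeta))=y(\zeta)$ for $\zeta\in[0,n]$. Its slope is $y'/y$, so it is concave. By Lemma~\ref{lem:realize}, it suffices to show that $A(g;x)\le\Lambda\int_0^1g$ for all $x$. By continuity, we may assume that $x_k=Y(\zeta_k)$ with $0<\zeta_1<\dots<\zeta_n<n$.

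On $\{(a,b):a<b\}$, define the measure
\[
\Gamma=\d y(a)\d Y(b)-\d Y(a)\d y(b),
\]
where $\d y$ includes the upward jump of $y$ at $0$ and the downward jump at $n$. Log-concavity gives $\Gamma\ge0$. If $y$ is continuous at $\alpha<\beta$, then
\[
\Gamma\{\alpha<a<b<\beta\}=2\int_\alpha^\beta y^2-\big(y(\alpha)+y(\beta)\big)\big(Y(\beta)-Y(\alpha)\big).
\]
Sum this over consecutive points of $-1,\zeta_1,\dots,\zeta_n,n+1$, and use $\int y^2=\int_0^1g$. The union bound gives
\begin{equation}\label{eq:union}
2\int_0^1g-2A(g;x)=\Gamma\{\text{no }\zeta_k\text{ lies in }(a,b)\}
\ \ge\ \Gamma\{b-a<1\}-\sum_{k=1}^n\Phi(\zeta_k),
\end{equation}
where $\Phi(\zeta)=\Gamma\{a<\zeta<b<a+1\}$. By \eqref{eq:eigen},
\begin{align*}
\Phi(\zeta)&=\int_\zeta^{\zeta+1}\big(y(\zeta)-y(b-1)\big)y(b)\d b-\int_{\zeta-1}^\zeta\big(y(a+1)-y(\zeta)\big)y(a)\d a\\
&=2\Lambda y(\zeta)^2-2\int_{\zeta-1}^\zeta y(a)y(a+1)\d a .
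\end{align*}
Thus $\Phi$ is Lipschitz on $(0,n)$, and almost everywhere
\[
\Phi'(\zeta)=2y(\zeta)\big[2\Lambda y'(\zeta)-y(\zeta+1)+y(\zeta-1)\big]=0 .
\]
So the right side of \eqref{eq:union} does not depend on $x$. Equality holds when $\zeta_k=\omega+k-1$, because a subinterval of $[0,n]$ then contains at most one $\zeta_k$ if it is shorter than $1$, and at least one if it is longer. All these cutoff vectors therefore maximize $A(g;\cdot)$. By \eqref{eq:sweep}, the maximum is $\Lambda\int_0^1g$.

\paragraph{The values.}
For $n=1$, $y$ is constant and $\Lambda_1=1/2$. In general, \eqref{eq:eigen} says that the cutoffs $x_k=Y(\omega+k-1)$ solve $\dot x_k=x_{k+1}-x_{k-1}$ in the time variable $\sigma=(\omega-\frac12)/(2\Lambda)$.

For $n=2$, the vector $(1-x_1,x_2)$ rotates at unit speed within the positive quadrant. It moves from $(1,\frac12)$ to $(\frac12,1)$ in time $1/(2\Lambda_2)$, and the angle between these vectors is $\arctan(3/4)$.

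For $n=3$, symmetry gives $x_1+x_3=1+\sigma$, $x_3-x_1=d\cos\sqrt2\sigma$, and $x_2=\frac12+\frac d{\sqrt2}\sin\sqrt2\sigma$ for some $d$. At the final time $\sigma=1/(4\Lambda_3)$ we have $x_3=1$ and $x_2=1-x_1$. Hence $\sigma=x_1<1/2$ and $\sqrt2\tan\sqrt2\sigma=(1-2\sigma)/(1-\sigma)$. The unique root gives $\Lambda_3\approx0.8783$.

Finally, the mean of a sinusoid of frequency $h$ over $[\zeta-1,\zeta+1]$ is $\frac{\sin h}h$ times its value at $\zeta$. For $h=\pi/n$, the function $e(\zeta)=\sin h\zeta$ is nonpositive on $[-1,0]\cup[n,n+1]$, so $\cK e\ge\frac{\sin h}he$ on $[0,n]$. For $h=\pi/(n+1)$, the function $e(\zeta)=\sin(h(\zeta+\frac12))$ has nonnegative integrals over $[-d,0]$ and $[n,n+d]$ for all $d\in[0,1]$, so $\cK e\le\frac{\sin h}he$. Integrating against $y$ gives the two bounds on $\Lambda_n$. \qed

\subsection{Preliminaries for the Baseline Model}\label{app:prelim}

Fix an excluded mass $\tau<1$, and let
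\[
r(t)=(1-\tau)R\big(\tau+(1-\tau)t\big),\qquad w=V(\tau)+\tau R(\tau).
\]
Let $\bar r$ be the least concave majorant of $r$. The \emph{contact set} $C=\{r=\bar r\}$ is closed and contains $0$ and $1$. Call the components of its complement \emph{gaps}; $\bar r$ is affine on each gap.

Regard a profile $s$ as a distribution function on $[0,1]$. By the envelope formula, it earns $w+\int r\d s$ when the marginal participant keeps no rent. Feasibility says that this distribution is a mean-preserving spread of the uniform distribution. Hence $\int r\d s\le\int\bar r\d s\le\int_0^1\bar r$, with equality when each gap is pooled and all other participants are separated. This proves \eqref{eq:Rstar}.

From now on $\tau$ is optimal, so $R^*=w+\int_0^1\bar r$. For any continuous $g$ and any $w\ge0$, write
\[
P(g,w;x)=w(1-x_1)+\frac{x_1}2g(x_1)+A(g;x),\qquad
\Psi_g(t)=g(t)-\frac1t\int_0^tg .
\]
Let $\Pi=\max_xP(r,w;x)$.

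\begin{lemma}\label{lem:normal}
We have $R_n\ge\Pi$, and $w\ge\Psi_{\bar r}(t)$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Let $t'=\tau+(1-\tau)t$. Since $v(\theta)+\tau\theta$ is increasing, $V(t')+\tau R(t')\ge w(1-t)$. Using the cutoffs $\tau+(1-\tau)x_k$ in \eqref{eq:Rn} now gives $R_n\ge\Pi$.

If $t\in C$, the objective in \eqref{eq:Rstar} at $t'$ is at least $w(1-t)+t\bar r(t)+\int_t^1\bar r$. By the optimality of $\tau$, the function $t\bar r(t)-\int_0^t\bar r-wt$ is nonpositive on $C$. Its derivative is $t\bar r'(t)-w$. On a gap it is therefore convex if $\bar r'\ge0$ and decreasing otherwise. In both cases it remains nonpositive.
\end{proof}

The next lemma bounds the error from replacing $r$ by $\bar r$. Let $t^*\in C$ be a maximizer of $r$, and let $\delta=r(t^*)/2-w$.

\begin{lemma}\label{lem:move}
For all cutoffs $x$, the following hold.
\begin{enumerate}[label=(\alph*)]
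\item $w(1-x_1)+A(\bar r;x)\le\Pi$.
\item If $x_1\in C$, or $x_1\le t^*$, or $\delta\le0$, then $P(\bar r,w;x)\le\Pi$.
\item If $\delta>0$, then $P(\bar r,w;x)\le\Pi+\frac\delta2x_1(1-x_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal group of equal cutoffs that lies in a gap, and move it as a unit. The expression in (a) is affine in its position until it reaches $C$ or another group. So we can move it to one of these stopping points without lowering the expression. After finitely many moves all cutoffs lie in $C$, where $\bar r=r\ge0$. This proves (a).

For (b) and (c), apply the same moves to every group except the first. This does not lower $P(\bar r,w;x)$, so we may assume that all cutoffs lie in $C\cup\{x_1\}$. If $x_1\in C$, we are done. Otherwise $x_1$ lies in a gap $(\alpha,\beta)$, on which $\bar r$ has some slope $-\lambda$. Let $b\ge\beta$ be the smallest of $x_2,\dots,x_{n+1}$ that exceeds $x_1$. When the first group is placed at $\xi\in[\alpha,\beta]$, the value is
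\[
\phi(\xi)=w(1-\xi)+\bar r(\xi)\frac{\xi+b}2-\bar r(b)\frac\xi2+\text{constant}.
\]
Here $\phi(\alpha)\le\Pi$, $\phi(\beta)\le\Pi$, and $\phi''=-\lambda$. If $\lambda\le0$, which is the case when $x_1\le t^*$, convexity gives $\phi(x_1)\le\Pi$. If $\lambda>0$, we have two bounds:
\begin{align*}
\phi(x_1)-\Pi&\le\frac\lambda2(x_1-\alpha)(\beta-x_1),\\
\phi(x_1)-\Pi&\le\phi(x_1)-\phi(\alpha)\le(x_1-\alpha)\Big(\delta-\frac\lambda2(x_1+b)\Big).
\end{align*}
Averaging them with weights proportional to $x_1+b$ and $\beta-x_1$ eliminates $\lambda$:
\[
\phi(x_1)-\Pi\le\delta\,\frac{(x_1-\alpha)(\beta-x_1)}{\beta+b}.
\]
The fraction is nonnegative and at most $x_1(\beta-x_1)/(2\beta)\le x_1(1-x_1)/2$.
\end{proof}

For upper bounds, apply Lemma~\ref{lem:realize} with a constant intrinsic value $w\ge0$. Since $R^*\ge w+\int_0^1R$, every nonzero continuous concave $g\ge0$ gives
\begin{equation}\label{eq:upper}
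c_n\le\frac{\max_xP(g,w;x)}{w+\int_0^1g}.
\end{equation}
The instances behind this bound have regular $F$ and constant $v$. When $w=0$, the bound also applies to $c_n^0$.

\subsection{Proof of Theorem~\ref{thm:base}}

\subsubsection*{The bound for all $n$}

Take the random cutoffs in \eqref{eq:sweep}. For $g(t)=1-t$ we have $A(g;x)=(1-x_1)/2$, so $\E[1-x_1]=\Lambda_n$. By Lemmas~\ref{lem:normal} and~\ref{lem:move}(a),
\[
R_n\ge\E\big[w(1-x_1)+A(\bar r;x)\big]=\Lambda_nR^* .
\]
Theorem~\ref{thm:free} gives $\Lambda_n\ge1-\pi^2/(6n^2)$.

\subsubsection*{One and two tiers}

\begin{lemma}\label{lem:lottery}
Suppose that random cutoffs $x$ satisfy $\E[1-x_1]=c$, that $x_1\le\xi\le x_2$ for some constant $\xi$, and that
\begin{equation}\label{eq:lottery}
\E\Big[\frac{x_1}2g(x_1)+A(g;x)\Big]=c\int_0^1g+\frac{g(0)}2\E[x_2\one_{x_1=0}]
\end{equation}
for all continuous $g$. Then $c_n\ge c$.
\end{lemma}

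\begin{proof}
Let $Z=P(\bar r,w;x)-\frac12r(0)x_2\one_{x_1=0}$. Then $\E Z=cR^*$, so it suffices to show that $\E Z\le\Pi$. If $\delta\le0$ or $t^*\ge\xi$, this follows from Lemma~\ref{lem:move}(b).

Suppose that $\delta>0$ and $t^*<\xi$. When $x_1=0$, move the first cutoff to $t^*\le x_2$. Lemma~\ref{lem:move}(b) gives
\[
\Pi\ge Z-wt^*+r(t^*)\frac{t^*+x_2}2-\bar r(x_2)\frac{t^*}2\ge Z+\delta x_2 .
\]
When $x_1>0$, use Lemma~\ref{lem:move}(c). Together these yield
\[
\E Z\le\Pi-\delta\E[x_2\one_{x_1=0}]+\frac\delta2\E[x_1(1-x_1)].
\]
For $g(t)=1-t$, the left side of \eqref{eq:lottery} is $\E[1-x_1^2]/2$. Since $c=\E[1-x_1]$, this gives $\E[x_2\one_{x_1=0}]=\E[x_1(1-x_1)]$. Hence $\E Z\le\Pi$.
\end{proof}

Both lotteries below follow one recipe. The cutoffs move along a path, and the time $\sigma$ is drawn uniformly from an interval of length $1/(2c)$. The first cutoff waits at zero while $\sigma\le0$. Apart from this, each $x_k$ moves at twice the coefficient of $g(x_k)$ on the left of \eqref{eq:lottery}. If the ranges of the cutoffs partition $[0,1]$, then \eqref{eq:lottery} follows by a change of variables. The condition $\E[1-x_1]=c$ becomes $\int(1-x_1)\d\sigma=1/2$.

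\paragraph{One tier.}
Here $x_2=1$. Let $\sigma\in[2\ln2-\frac32,\ \ln2]$ and $x_1=(e^\sigma-1)^+$. Then $\dot x_1=1+x_1$ for $\sigma>0$, the range of $x_1$ is $[0,1]$, and $\int(1-x_1)\d\sigma=1/2$. The time interval has length $\frac32-\ln2$, so $c_1\ge1/(3-2\ln2)$.

Conversely, let $g(t)=2t/(1+t)$ and $w=1$. Then $P(g,w;x)=1$ for all $x$, and $w+\int_0^1g=3-2\ln2$. So \eqref{eq:upper} gives equality.

\paragraph{Two tiers.}
The function $\varphi$ solves $\varphi''+\varphi'+\varphi=0$ with $\varphi(0)=1/2$ and $\varphi'(0)=3/2$. Since $\varphi(1/2)>1.01$, we have $\ell<1/2$. Differentiation shows that $\varphi^2+\varphi\varphi'+\varphi'^2=\frac{13}4e^{-\sigma}$, which exceeds $7/4$ on $[0,\ell]$. At a first time in $[0,\ell]$ with $\varphi'=1/2$, we would have $\varphi\in[1/2,1]$, and this expression would be at most $7/4$. So $\varphi'>1/2$ on $[0,\ell]$.

Let $m=\varphi'(\ell)$, and define
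\[
(x_1,x_2)=
\begin{cases}
(0,\ m+\sigma), &\frac12-m\le\sigma\le0,\\
\big(1-\varphi(\ell-\sigma),\ \varphi(\ell-\sigma)+\varphi'(\ell-\sigma)-1\big), &0\le\sigma\le\ell .
\end{cases}
\]
Then $\dot x_1=x_1+x_2$ for $\sigma>0$, and $\dot x_2=1-x_1$ throughout. The cutoff $x_1$ rises from $0$ to $1/2$, and $x_2$ rises from $1/2$ to $1$. Also $\int(1-x_1)\d\sigma=\int\dot x_2\d\sigma=1/2$. Lemma~\ref{lem:lottery} gives $c_2\ge c:=1/(2\ell+2m-1)$.

For the converse, let $\rho(\sigma)=\frac2{\sqrt3}e^{-\sigma/2}\sin\frac{\sqrt3\,\sigma}2$, so that $\dot\rho=1-\rho-\int_0^\sigma\rho$. On $[0,\ell]$ we have $0\le\rho\le\sigma<1/2$, and $\dot\rho$ is positive and decreasing. Put $M=\rho(\ell)$ and $w=(1-M)/2>M/2$. Define $g=M$ on $[1/2,m]$ and, for $\sigma\in[0,\ell]$,
\[
g(x_1(\sigma))=\rho(\sigma),\qquad g(x_2(\sigma))=M-\int_0^\sigma\rho .
\]
On its three pieces, from left to right, $g$ has slopes $\dot\rho/(x_1+x_2)$, $0$, and $-\rho/(1-x_1)$. So $g$ is continuous and concave, with $0\le g\le M$.

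Write $p(a,b)=P(g,w;(a,b))$. Its partial derivatives satisfy
\[
2p_a=-2w+g'(a)(a+b)+g(a)-g(b),\qquad 2p_b=g(a)+g'(b)(1-a).
\]
Along the path, $p_b=0$ throughout and $p_a=0$ for $0<\sigma<\ell$. So $p$ is constant along the path. Since $g(0)=0$, \eqref{eq:lottery} shows that this constant is $c(w+\int_0^1g)$.

This constant is the global maximum of $p$. For $a\le1/2$, the function $p(a,\cdot)$ is concave and has a stationary point on the path. For $a>1/2$, we have $2p_a\le M-2w<0$, so $p(a,b)\le p(1/2,b)$. Now \eqref{eq:upper} gives $c_2\le c$.

\subsubsection*{Many tiers}

For cutoffs $x$, let $D^x(t)=(t-x_k)(x_{k+1}-t)/2$ on each interval $[x_k,x_{k+1}]$. Let $g$ be continuous and concave with $g(1)=0$, and let $\mu=-g''$, a measure on $(0,1)$. The value $P(g,w;x)$ equals $w(1-x_1)+x_1g(x_1)$ plus the trapezoidal approximation of $\int_{x_1}^1g$. The error formula for the trapezoidal rule gives
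\begin{equation}\label{eq:loss}
w+\int_0^1g-P(g,w;x)=x_1\big(w-\Psi_g(x_1)\big)+\int_{x_1}^1D^x\d\mu ,
\end{equation}
where the first term is zero if $x_1=0$.

\begin{lemma}\label{lem:asym}
Let $Q$ be Lipschitz on $[0,1]$ and bounded below by a positive multiple of $\min\{t,1-t\}$. Let $I=\int_0^1Q^{-1/2}$. As $n\to\infty$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item There are $n$ random cutoffs with $x_1=0$ and $\E D^x(t)\le(1+o(1))\frac{I^2}{12n^2}Q(t)$, uniformly in $t$.
\item Any sequence of $n$ cutoffs with $x_1\to0$ satisfies $\liminf n^2\int_{x_1}^1D^xQ^{-3/2}\ge I^3/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W\colon[0,I]\to[0,1]$ be the inverse of $t\mapsto\int_0^tQ^{-1/2}$. Then $W'=\sqrt{Q(W)}$ and $W''=Q'(W)/2$, so $W'$ has a finite Lipschitz constant $B$. Put $\eta=n^{-3/2}$, $J=\lceil n^{3/4}\rceil$, and $h=I/(n-1-2J)$. Use the cutoff $0$, the cutoffs $j\eta/J$ and $1-j\eta/J$ for $1\le j\le J$, and the cutoffs $W((j+\omega)h)$ for $0\le j<n-1-2J$.

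Let $t\in[\eta,1-\eta]$. In the coordinate $W^{-1}$, the two ends of the interval containing $t$ are within $hU$ and $h(1-U)$ of $t$, where $U$ is uniform on $[0,1]$. Thus
\[
\E D^x(t)\le\frac{h^2}{12}\Big(\sqrt{Q(t)}+Bh\Big)^2 .
\]
This is the required bound, because $h\sim I/n=o(\sqrt\eta)$. For all other $t$, we have $D^x(t)\le\min\{t,1-t\}\,\eta/J=o(n^{-2})Q(t)$.

(b) Pass to a subsequence that attains the lower limit, which we may assume is finite. Fix a small $\eta>0$. For large $n$ we have $x_1<\eta$, and the cutoffs divide $[\eta,1-\eta]$ into at most $n$ intervals. Let $l_j$ be their lengths, and let $m_j$ be the minimum of $Q^{-1/2}$ on the $j$th interval. Then
\[
\int_{x_1}^1D^xQ^{-3/2}\ge\frac1{12}\sum_j(m_jl_j)^3\ge\frac1{12n^2}\Big(\sum_jm_jl_j\Big)^3 .
\]
The first inequality forces $\max_jl_j\to0$, so $\sum_jm_jl_j\to\int_\eta^{1-\eta}Q^{-1/2}$. Now let $\eta\to0$.
\end{proof}

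For $\beta\in(0,1)$, define
\[
Q_\beta(t)=
\begin{cases}
\frac{1-\beta}\beta\,t(t+\beta), &t\le\beta,\\
(1-t)(t+\beta), &t\ge\beta .
\end{cases}
\]
Any $g$ as in \eqref{eq:loss} can be written as $g(t)=g(0)(1-t)+\int(\min\{t,u\}-tu)\d\mu(u)$. Integrating this representation gives
\begin{equation}\label{eq:Q}
\int_0^1g+\Psi_g(\beta)=\frac{1-\beta}2g(0)+\frac12\int Q_\beta\d\mu .
\end{equation}
With $\varrho=\sqrt{2\beta/(1-\beta)}$, direct integration gives
\[
I(\beta):=\int_0^1Q_\beta^{-1/2}=2\nu\varrho+2\arctan(1/\varrho).
\]
This is stationary at $\beta^*=(1-\nu)/(1+\nu)$. Write $Q=Q_{\beta^*}$ and $I=I(\beta^*)$. Then $I=2\sqrt{\nu(1-\nu)}+2\arcsin\sqrt\nu$, so $\kappa=I^2/6$.

\paragraph{The loss is at most $(\kappa+o(1))/n^2$.}
Take $g=\bar r$. Lemma~\ref{lem:normal} and \eqref{eq:Q} give $\int Q\d\mu\le2R^*$. Use the cutoffs of Lemma~\ref{lem:asym}(a). Since $x_1=0\in C$, Lemma~\ref{lem:move}(b) and \eqref{eq:loss} yield
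\[
R^*-R_n\le\int\E D^x\d\mu\le(1+o(1))\frac{I^2}{6n^2}R^* .
\]
The $o(1)$ term does not depend on $F$ or $v$.

\paragraph{The constant is attained.}
Let $g$ solve $g''=-Q^{-3/2}$ with $g(0)=g(1)=0$. It is continuous, concave, and nonnegative. I claim that $\beta^*$ maximizes $\Psi_g$.

Differentiate \eqref{eq:Q} in $\beta$ under the integral sign, which is allowed because $\partial_\beta Q_\beta(t)=O(\min\{t,1-t\})$ near $\beta^*$. This gives $\Psi_g'(\beta^*)=-I'(\beta^*)=0$. Let $\gamma(t)=(tg'(t))'$ and $\psi(t)=t^2Q(t)^{-3/2}$. Then $\gamma(t)=O(t^{-1/2})$ near zero, and
\[
t^2\Psi_g'(t)=\int_0^tu\gamma(u)\d u,\qquad t\gamma'(t)=-\psi'(t).
\]
Integrating by parts and using $\Psi_g'(\beta^*)=0$ gives
\[
(\beta^*)^2\gamma(\beta^*)=\int_0^{\beta^*}\psi-\beta^*\psi(\beta^*).
\]
On $[0,\beta^*]$, $\psi$ is proportional to $t^{1/2}(t+\beta^*)^{-3/2}$. So the right side is a positive multiple of
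\[
\int_0^1\frac{u^{1/2}}{(1+u)^{3/2}}\d u-2^{-3/2}=2\sqrt2\Big(\nu-\frac58\Big)<0 .
\]
The function $\psi$ increases on $(0,\beta^*/2)$, decreases on $(\beta^*/2,\beta^*)$, and increases on $(\beta^*,1)$. Hence $\gamma$ decreases on $(0,\beta^*/2)$ and is at most $\gamma(\beta^*)<0$ afterward. It therefore changes sign at most once, from positive to negative. Since $t^2\Psi_g'(t)$ vanishes at $0$ and at $\beta^*$, it is nonnegative before $\beta^*$ and nonpositive after. This proves the claim.

Fix $\varepsilon>0$ and let $w=\Psi_g(\beta^*)+\varepsilon$, which is positive because $\Psi_g(0^+)=0$. By \eqref{eq:Q}, $w+\int_0^1g=I/2+\varepsilon$. At the optimal cutoffs, the loss \eqref{eq:loss} tends to zero by Lemma~\ref{lem:asym}(a). It is also at least $\varepsilon x_1+\int_{x_1}^1D^xQ^{-3/2}$. So $x_1\to0$, and Lemma~\ref{lem:asym}(b) together with \eqref{eq:upper} gives
\[
\liminf_{n\to\infty}n^2(1-c_n)\ge\frac{I^3/12}{I/2+\varepsilon}.
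\]
As $\varepsilon\to0$, the right side tends to $\kappa$. All upper bounds on $c_n$ came from \eqref{eq:upper}, which proves the last sentence of the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:pure}}

Let $v=0$. By \eqref{eq:Rn}, $R(t)\le2R_1/(1+t)\le(2-t)R_1$. The last function is affine and decreasing, so \eqref{eq:Rstar} gives $R^*\le\frac32R_1$.

For tightness, choose $F^{-1}$ smooth on $[0,1]$, with a positive derivative and $F^{-1}(0)=0$, such that $F^{-1}(t)\le2/(1-t^2)$ with equality at $\varepsilon$ and $1-\varepsilon$. Then $R_1=1$. The two cutoffs $(\varepsilon,1-\varepsilon)$ earn $\frac1{1+\varepsilon}+\frac{1-\varepsilon}{2-\varepsilon}$, which tends to $3/2$ as $\varepsilon\to0$.

For the limit, let $\tau$ maximize $R$. The function equal to $R(\tau)$ on $[0,\tau]$ and to $\bar R_\tau$ on $[\tau,1]$ is a decreasing concave majorant of $R$. Its integral bounds the objective in \eqref{eq:Rstar} everywhere, so $\tau$ is optimal. For this $\tau$, $\bar r$ is decreasing. Hence
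\[
\bar r(t)=\lambda(1-t)+\int\big(1-\max\{t,u\}\big)\d\mu(u)
\]
with $\lambda\ge0$ and $\mu=-\bar r''$. It follows that $\int Q\d\mu\le2R^*$ for $Q(t)=1-t^2$, which has $I=\pi/2$. As above, Lemma~\ref{lem:asym}(a) gives $\limsup n^2(1-c_n^0)\le I^2/6=\pi^2/24$.

Conversely, take $g(t)=\sqrt{1-t^2}$ and $w=0$. Then $g''=-Q^{-3/2}$, $\int_0^1g=I/2$, and $\Psi_g<0$ on $(0,1]$. The optimal loss in \eqref{eq:loss} tends to zero, so $x_1\to0$. Lemma~\ref{lem:asym}(b) and \eqref{eq:upper} give the matching bound. \qed

\subsection{Proof of Proposition~\ref{prop:q}}

Consider a partition into intervals with profile $s$, and let $t$ lie inside the tier $[a,b]$. Then
\[
\int_t^1(q-s)=(t-a)\bar q(a,b)-\int_a^tq .
\]
As a function of $(a,b)$, the right side vanishes when $a=t$ or $b=t$, and its mixed derivative is $-K_t(a,b)$. So it equals the integral of $K_t$ over $[a,t]\times[t,b]$. Thus \eqref{eq:pairs} holds with $\int_t^1(q-s)$ in place of $D_s$ and with $K_t$ in place of $1/2$. Since $K_t\ge0$, the rearrangement and Jensen argument in the proof of Theorem~\ref{thm:feas} gives necessity.

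Conversely, the stated inequality says that $s$ is majorized by the increasing profile $\hat s$ that $\chi_z$ induces. By Theorem 1 and Proposition 1 of KMS, every increasing function majorized by $\hat s$ is a mixture of functions obtained by replacing $\hat s$ with its mean on each of countably many disjoint intervals. Draw such a family of intervals according to the mixture that represents $s$. Shift the ranks cyclically within each interval by a uniformly random fraction of its length. Then apply $\chi_z$ to the shifted ranks, with an independent $\omega$. The shifts preserve the mass of every tier. So this allocation uses at most $n$ tiers and induces $s$. \qed

\singlespacing
\end{document}
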